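\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\operatorname}

\begin{document}
\title[Fiber products and their cubic forms]{Fiber products of rational elliptic surfaces, their cubic forms and their deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cubic form on the integral second cohomology of a Calabi--Yau threefold decides whether it is a resolution of a fiber product of two rational elliptic surfaces with section. We deduce that every deformation of such a resolution, small or large, is again one. Neither projectivity nor any condition on the singular fibers is assumed.
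\end{abstract}
\maketitle

\section*{Introduction}

Schoen \cite{Sch} obtained a large supply of Calabi--Yau threefolds by resolving fiber products of rational elliptic surfaces with section. His construction was extended to further types of singular fibers in \cite{KK}, \cite{MPT} and \cite{BC}. G.~and M.~Kapustka proved that a generic deformation of a Calabi--Yau resolution of such a product is birational to a product of the same kind \cite[Theorem 1.4]{KK}. It is now known that fibrations of projective Calabi--Yau manifolds with $H^2(\OO)=0$ survive all small deformations. This is due to Wilson and Koll\'ar \cite{Kol} for elliptic fibrations and to Bakker et al.\ \cite{Bak} in general. These results start from a given fibration and are local in moduli. In another direction, Wilson \cite{Wil} and Li \cite{Li1} have shown in many cases that the cubic form and the second Chern class determine a Calabi--Yau threefold up to finitely many families.

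Our aim is to prove that, among Calabi--Yau threefolds, being a resolution of a fiber product is a topological property.

In the first section we show that a Calabi--Yau threefold maps bimeromorphically onto a fiber product exactly when its cohomology ring contains two copies of the lattice of a rational elliptic surface, multiplying in the expected way (Theorem \ref{main}). In the smooth case this is a condition on the cubic form alone. Thus in the theorem of \cite{KK} the generic deformation may be replaced by any Calabi--Yau manifold with the same cubic form, and the birational map by a morphism. The main difficulty is that no fibration, and not even a nef class, is given in advance.

In the second section we deduce that the class of these resolutions is closed under arbitrary deformations in the large (Theorem \ref{defo}). We also find that the cubic form of a smooth fiber product is carried by exactly one family of projective Calabi--Yau manifolds. We end with threefolds of Kodaira dimension one having this same cubic form, so the Calabi--Yau assumption cannot be omitted.

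\section{The cohomology ring of a fiber product}

We work over $\CC$. A \emph{fiber product} always means $S_1\times_{\PP^1}S_2$, where $S_1$ and $S_2$ are smooth relatively minimal rational elliptic surfaces with section and with arbitrary fibers. It is an integral Gorenstein threefold with trivial dualizing sheaf. A \emph{Calabi--Yau threefold} is a connected normal compact Moishezon space $Y$ of dimension three with canonical singularities, $\omega_Y\simeq\OO_Y$ and $H^1(\OO_Y)=0$. If it is smooth we call it a \emph{Calabi--Yau manifold}.

The second cohomology of a rational elliptic surface with section $e$ and fiber $f$ is the unimodular lattice
$$\Lambda=(\ZZ e\oplus\ZZ f)\perp E_8(-1),\qquad e^2=-1,\quad e\cdot f=1,\quad f^2=0,$$
of signature $(1,9)$. A \emph{marking} of $Y$ is a pair of homomorphisms $\phi_1,\phi_2:\Lambda\to H^2(Y,\ZZ)/\mathrm{torsion}$ such that in $H^*(Y,\QQ)$ we have
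\begin{equation}\label{mark}
\phi_1(f)=\phi_2(f)=:F,\qquad \phi_i(x)\phi_i(y)=(x\cdot y)\,\eps_i,\qquad F\phi_1(e)\phi_2(e)=1
\end{equation}
for all $x,y\in\Lambda$ and $i=1,2$, where $\eps_i=F\phi_i(e)$.

\begin{thm}\label{main}
A Calabi--Yau threefold admits a bimeromorphic morphism onto a fiber product if and only if it has a marking.
\end{thm}

By the \emph{cubic form} of a manifold we mean the group $H^2(\,\cdot\,,\ZZ)/\mathrm{torsion}$ with the function $D\mapsto D^3$.

\begin{cor}\label{top}
Let $X$ be a Calabi--Yau manifold which is a resolution of a fiber product. Then every Calabi--Yau manifold with the same cubic form as $X$, in particular every one homotopy equivalent to $X$, is a resolution of a fiber product.
\end{cor}
\begin{proof}
By polarization and Poincar\'e duality, the relations \eqref{mark} on a manifold depend only on the cubic form. If a homotopy equivalence reverses the orientation, we compose the induced map on $H^2$ with $-1$.
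\end{proof}

One implication of the theorem is clear, as the pullbacks from $S_1$ and $S_2$ form a marking. For the rest of the section we fix a marked Calabi--Yau threefold $Y$ and use the following notation.

Let $\mu:Z\to Y$ be a resolution with $Z$ projective. We blow up $Z$ further whenever a rational map from $Z$ has to be made a morphism. We have $h^1(\OO_Z)=h^2(\OO_Z)=0$. Hence $\op{Pic}Z=H^2(Z,\ZZ)$, and numerical and $\QQ$-linear equivalence agree. We pull the marking back to $Z$ and put $V_i=\phi_i(\Lambda)\otimes\QQ$. Throughout, $\{i,j\}=\{1,2\}$.

Let $\Omega$ be a nonzero holomorphic $3$-form on $Z$ and $K_Z=\op{div}\Omega$. A prime divisor is \emph{essential} if $\Omega$ does not vanish along it. Inessential divisors are $\mu$-exceptional, so
\begin{equation}\label{iness}
u\cdot v\cdot E=0\quad\text{for } u,v\in V_1+V_2 \text{ and } E \text{ inessential}.
\end{equation}
A \emph{model} is a projective $\QQ$-factorial threefold $W$, birational to $Z$, with canonical singularities and $K_W\sim0$. We write $\nu:Z\to W$ for the birational morphism. The prime divisors of a terminal model are exactly the essential divisors.

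We use the log minimal model program for threefolds freely (see \cite{KM}, \cite{BCHM}). The negativity lemma applies to $\mu$, because it is \'etale local and $Y$ is an algebraic space. We also need the following known facts.
\begin{itemize}
\item[(A)] Terminal models exist, and they are factorial \cite[Lemma 5.1]{Kaw}. A nef effective $\QQ$-divisor on a model is semiample, by log abundance \cite{KMM}.
\item[(B)] (Hodge index theorem.) If $L$ is nef on $Z$, $LA^2>0$ and $LAD=0$, then $LD^2\le0$. Equality implies $LD=0$ in $H^4(Z,\mathbb R)$.
\item[(C)] A class on $Z$ is pseudoeffective if its pullback to each smooth projective modification is nonnegative on all products of two ample classes \cite{BDPP}. If $L_1,L_2$ are nef and $L_1^3>3L_1^2L_2$, then $L_1-L_2$ is big \cite[Theorem 2.2.15]{Laz}.
\item[(D)] If $P$ is a nef $\QQ$-divisor on a terminal model $W$, then $c_2(W)P\ge0$ \cite{Miy}. If moreover $P^3=0$, $P^2\ne0$ and $c_2(W)P>0$, then $P$ is semiample (Oguiso and Wilson, see \cite[Theorem 10]{Kol}).
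\item[(E)] A projective threefold with canonical singularities and with $K$ and $c_2$ numerically trivial is a finite quotient of an abelian threefold \cite{SBW}.
\end{itemize}
In (D) and (E), $c_2$ is the linear form on $\QQ$-Cartier divisors computed on a resolution which is minimal in codimension two.

\subsection{Existence of a genus one fibration}

An \emph{$\eps_i$-fibration} is a morphism with connected fibers from $Z$ onto a normal projective surface whose general fiber has class $n\eps_i$ for some $n>0$. Intersecting with $\phi_j(e)$ shows that $n$ is an integer. By \eqref{iness} the general fiber misses the inessential divisors, so it has genus one.

\begin{prop}\label{exist}
There is an $\eps_i$-fibration for at least one $i$.
\end{prop}

We prepare the proof with three lemmas. The first applies the index theorem on prime divisors, as is also done in \cite{Li1}.

\begin{lem}\label{pos}
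We have $\eps_iV_i=0$ and $\eps_iE\ge0$ for every prime divisor $E\subset Z$. The classes $\eps_1,\eps_2$ are linearly independent and positive on big divisors. One of the classes $\pm\phi_i(e+f)$ is pseudoeffective.
\end{lem}
\begin{proof}
Given $y\in\Lambda$, take $x\perp y$ with $x^2\ne0$. Then $x^2\,\eps_i\phi_i(y)=\phi_i(x)\cdot\phi_i(x)\phi_i(y)=0$. Thus $\eps_iV_i=0$, and independence follows from $\eps_i\phi_j(e)=1$.

On a resolution of $E$ the classes $\phi_i(x)$ and $\phi_i(y)$ have product $(x\cdot y)\,\eps_iE$. If $\eps_iE<0$, we get a positive definite subspace of dimension nine in the N\'eron--Severi space of a surface, which is impossible. So $\eps_i$ is nonnegative on the effective cone, and positive on its interior.

Put $x=\phi_i(e+f)$, so that $x^2=\eps_i$. Let $H_1,H_2$ be ample classes on a smooth projective modification of $Z$. Then $x^2H_2>0$, hence $xH_1H_2\ne0$ by (B). The sign of this number is constant because the ample cone is connected. Letting $H_1,H_2$ tend to the pullback of an ample class $H$ on $Z$, we see that it is the sign of $xH^2$. Now apply (C).
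\end{proof}

The divisor in the next lemma is not assumed effective, so the usual termination theorem does not apply. We use instead the growth of the cube under flops (compare \cite{Wil}) and a bound on Cartier indices in the manner of \cite{Kaw}.

\begin{lem}\label{term}
Let $D$ be a pseudoeffective Weil divisor on a model $W$. Finitely many $D$-negative divisorial contractions and flops lead to a model on which the transform of $D$ is nef.
\end{lem}
\begin{proof}
We first claim that there is an integer $r(c)>0$ such that $r(c)G$ is Cartier for every Weil divisor $G$ on a model $U$ from which exactly $c$ essential divisors are missing. By (A) we take $r(0)=1$. For $c>0$ let $\rho:U'\to U$ be a model extracting one essential divisor $E$ \cite[Corollary 1.4.3]{BCHM}, and put $r'=r(c-1)$. The divisor $-E$ is $\rho$-ample. On the minimal resolution $\tilde E$ of the normalization of $E$, adjunction gives $E|_{\tilde E}\equiv K_{\tilde E}+\Delta$ with $\Delta\ge0$. The surface $\tilde E$ is covered by $\rho$-contracted curves $C$ with $-K_{\tilde E}C\le3$. Indeed, if $\rho(E)$ is a curve we take components of general fibers, and otherwise $-K_{\tilde E}$ is big and $\tilde E$ is birationally ruled. For a general such curve, $0<-EC\le3$. Hence in $\rho^*G=G'+aE$ the number $a=r'G'C/(-r'EC)$ has denominator at most $3r'$. So $r'(3r')!\,\rho^*G$ is Cartier, and by \cite[Theorem 3.7(4)]{KM} so is $r'(3r')!\,G$. This proves the claim.

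Next let $U\dashrightarrow U^+$ be the flop of a ray on which an $\mathbb R$-divisor $L$ is nonpositive. On a common resolution, with maps $p$ and $q$, we have $p^*L=q^*L^++R$, where $R\ge0$ is exceptional for both maps. Expanding the cubes gives
$$(L^+)^3-L^3=L\cdot p_*(R^2).$$
If $L$ is zero on the ray, then $R=0$. Otherwise $p(\op{Supp}R)$ is the union of the flopping curves. Cutting with a general hyperplane section shows that each of them has negative coefficient in $p_*(R^2)$. In this case $(L^+)^3>L^3$.

Choose $H$ ample with $D+H$ ample, and run the $D$-minimal model program with scaling of $H$. This is possible because, for $\lambda>0$, a small multiple of the big divisor $D+\lambda H$ is equivalent to a klt boundary. Let $D_a,H_a$ be the transforms after $a$ steps, and $\lambda_a\le1$ the least number with $D_a+\lambda_aH_a$ nef. Suppose the program is infinite. Then $\lambda_a\to0$ by termination of log flips, and all steps are flops from some point on. Beyond that point, for $b\ge a$,
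$$(D_a+\lambda_bH_a)^3\le(D_b+\lambda_bH_b)^3=\op{vol}(D+\lambda_bH)\le(D+H)^3.$$
Hence $D_a^3\le(D+H)^3$. But the numbers $D_a^3$ increase strictly and have bounded denominators, a contradiction.
\end{proof}

\begin{lem}\label{nef}
There are nef $\QQ$-divisors $P_1,P_2$ on $Z$, trivial on all $\mu$-contracted curves, such that $P_i^3=0$, $P_i^2$ is a positive multiple of $\eps_i$, and $P_1+P_2$ is big.
\end{lem}
\begin{proof}
Let $x$ be a pseudoeffective divisor of class $\pm\phi_i(e+f)$. Apply Lemma \ref{term} to its image on a terminal model, and let $\nu:Z\to W$ be the resulting model. Then $P=\nu^*\nu_*x$ is nef and $N=x-P$ is $\nu$-exceptional. Since the steps are $x$-negative, essential divisors have nonnegative coefficients in $N$. So $\mu_*N\ge0$. As $-N$ is $\mu$-nef, the negativity lemma gives $N\ge0$.

From $0=\eps_ix=\eps_iP+\eps_iN$ we get $\eps_iP=0$. Thus $P$ is not big, and $P^3=0$. Let $A$ be the pullback of an ample divisor on $W$. By the projection formula $PNA=P^2N=NA^2=0$, and so $N^2A\le0$. Therefore
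$$P^2A\ge x^2A=\eps_iA>0,\qquad PN^2=Px^2=P\eps_i=0.$$
In particular $P^2\ne0$ and $PA^2>0$, so (B) gives $PN=0$. Since $P$ is nef and $N\ge0$, it follows that $P$ is trivial on every curve in $\op{Supp}N$. If a $\mu$-contracted curve $C$ is not in $\op{Supp}N$, then the nonnegative numbers $PC$ and $NC$ have sum $xC=0$. So $P$ is trivial on all $\mu$-contracted curves.

Let $\gamma$ be a linear form, nonnegative on effective divisors, with $\gamma(P)=0$. Suppose that $P^2D>0$, and write $D=H_1-H_2$ with $H_1,H_2$ ample. We have
$$(P+tH_1)^3-3(P+tH_1)^2\,tH_2=3tP^2D+O(t^2).$$
By (C), $P+tD$ is big for small $t>0$, whence $\gamma(D)\ge0$. Thus $\gamma$ is a nonnegative multiple of $P^2$.

Put $P_i=P$. The choice $\gamma=\eps_i$ shows that $P_i^2$ is a positive multiple of $\eps_i$. Since $\eps_j$ is not proportional to $\eps_i$, we also get $\eps_jP_i>0$. Hence $(P_1+P_2)^3>0$.
\end{proof}

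\begin{proof}[Proof of Proposition \ref{exist}]
We may assume that $P_1$ and $P_2$ are Cartier. Put $P=P_1+P_2$ and run a $(K_Z+7P)$-minimal model program. Each extremal ray which occurs contains a curve of anticanonical degree at most $6$. So it is trivial on $P$, hence on $P_1$ and $P_2$, and these descend to nef Cartier divisors at each step. We end with a terminal threefold $W$ on which $K_W+7P$ is nef. Now $0\le\nu^*K_W\le K_Z$, so $\nu^*K_W$ is effective, $\mu$-exceptional and $\mu$-nef. It is therefore zero, and $W$ is a terminal model.

It suffices to show that some $P_i$ is semiample. By (D) we may assume that $c_2(W)P=0$. Let $W\to\overline W$ be the birational contraction defined by $P$. The form $c_2(\overline W)$ is nonnegative on nef classes and vanishes on an ample class, so it is zero. By (E), $\overline W$ is a finite quotient of an abelian threefold. The divisor $P_1$ is trivial on the contracted curves, so it descends to $\overline W$ by the relative base point free theorem. A nef class on an abelian variety is numerically equivalent to an effective $\QQ$-divisor. Hence the same holds for $P_1$, which is then semiample by (A).
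\end{proof}

\begin{rem}
The second paragraph of this proof could be replaced by the generalized abundance theorem of the preprint \cite{OAI}. We do not use that result.
\end{rem}

\subsection{The bases of the fibrations}

We now produce the second fibration and identify both bases. Divisor classes on a base are identified with their pullbacks to $Z$.

\begin{prop}\label{bases}
There is a morphism $\pi:Z\to\PP^1$ with connected fibers of class $kF$, where $k$ is a positive integer. For $i=1,2$ it factors as
$$Z\xrightarrow{g_i}B_i\xrightarrow{\sigma_i}S_i\longrightarrow\PP^1,$$
with the following properties.
\begin{enumerate}
\item The map $g_i$ is an $\eps_i$-fibration whose general fiber has class exactly $\eps_i$.
\item The map $\sigma_i$ is birational, and $S_i\to\PP^1$ is a smooth relatively minimal surface fibered in curves of genus one, with $p_g=q=0$.
\item The space $V_i$ is contained in $N^1(B_i)_\QQ$, and it contains every class on $S_i$ orthogonal to the fiber.
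\end{enumerate}
\end{prop}

The next lemma is essentially due to Grassi \cite{Gra} and Gross \cite{Gro}. We include a proof of the form we need.

\begin{lem}\label{good}
Every $\eps_i$-fibration is birational to an equidimensional morphism $g:W\to B$, where $W$ is a terminal model and $B$ has only Du Val singularities. Moreover, $-12K_B$ is effective and $g$ has no multiple fibers over generic points of curves.
\end{lem}
\begin{proof}
A very ample system on the base induces a movable system on a terminal model. After flops it becomes nef, hence semiample. It is trivial on the general fiber, which misses the inessential divisors. So the fibration is birational to a morphism $g:W\to B$ from a terminal model to a normal projective surface. All terminal models have the same Picard number, so we can choose $g$ with $\rho(B)$ maximal.

Suppose that a divisor is mapped to a point $b$. Take $H$ ample with $\mathfrak m_b\otimes\OO_B(H)$ globally generated. The pullback of a general section is $M+R$, where $M$ is movable and $R>0$ lies over $b$. After flops over $B$ the divisor $M+mg^*H$ is nef for $m\gg0$, hence semiample. It defines a fibration over a surface $B'$ with a birational morphism $B'\to B$. This is not an isomorphism, as $R$ is not numerically a pullback from $B$. So $\rho(B')>\rho(B)$, a contradiction. Thus $g$ is equidimensional.

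Take a rational $2$-form $\eta$ on $B$ and write $\Omega=\eta\wedge\omega$. View $\omega$ as an invariant differential on the Jacobian of the generic fiber, and write the Jacobian as $w^2=z^3+az+b$ with $\omega=dz/w$. Then $\alpha=a\eta^{-4}$ and $\beta=b\eta^{-6}$ are rational pluri-anticanonical sections independent of $\eta$.

Let $C$ be a curve on the minimal resolution $\tilde B$ of $B$. For some integer $l$, a minimal Weierstrass equation at the generic point of $C$ has coefficients of orders $\op{ord}_C\alpha+4l$ and $\op{ord}_C\beta+6l$. Consider the relatively minimal regular model of our fibration over that point, and let $m$ be the multiplicity of its fiber. By Kodaira's canonical bundle formula, the divisor of $\Omega$ on it is $l+1-1/m$ times the fiber. Hence $l\ge0$, and an essential divisor dominates $C$ if and only if $l=0$ and $m=1$. By equidimensionality this happens exactly when $C$ is not exceptional over $B$.

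It follows that $\alpha$ and $\beta$, which are not both zero, are regular on $B$, and that there are no multiple fibers in codimension one. If $B$ had a singularity which is not Du Val, some exceptional curve $C$ would have negative discrepancy, computed with Mumford's pullback. Then $\alpha$ and $\beta$ would both vanish along $C$. Minimality would force $l=0$, and the reduction would be additive, so $m=1$. This is a contradiction.
\end{proof}

Forms on $\tilde B$ pull back to $Z$, so $p_g(\tilde B)=q(\tilde B)=0$. If the general fiber has class $n\eps_i$, then for Weil divisors $D,D'$ on $B$ we have on $Z$
\begin{equation}\label{prod}
g^*D\cdot g^*D'=n(D\cdot D')\,\eps_i,\qquad g^*D\cdot g^*D'\cdot\phi_j(e)=n(D\cdot D')\in\ZZ.
\end{equation}
The last number is an integer because $g^*D$ and $g^*D'$ are integral divisors on $W$ by equidimensionality, hence Cartier by (A).

\begin{lem}\label{desc}
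Let $g$ be as in Lemma \ref{good}, and let $x$ be a divisor on $Z$ with class in $\phi_i(\Lambda)$. Then $x$ is torsion on the generic fiber, and is numerically the pullback of a $\QQ$-divisor on $B$. If $x$ is trivial on the generic fiber, this $\QQ$-divisor can be taken integral. This is always the case when $K_B\not\equiv0$.
\end{lem}
\begin{proof}
Put $D=\nu_*x$ and $u=x-\nu^*D$, so that $u$ is supported on inessential divisors. Let $\Gamma$ be a very general member of a very ample system on $B$. Let $T\subset W$ and $\tilde T\subset Z$ be its preimages. They are smooth, and $T\to\Gamma$ is relatively minimal without multiple fibers. Adjunction and Kodaira's formula give $\chi(\OO_T)=-K_B\Gamma$.

The class $x|_{\tilde T}$ has square zero and is orthogonal to the fiber. By the index theorem it is a rational multiple of the fiber. The divisor $u|_{\tilde T}$ is then exceptional and numerically trivial over $T$, so $u|_{\tilde T}=0$. Also $D|_T$ is numerically a multiple of the fiber.

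The irregularity of $T$ equals the genus of $\Gamma$. Otherwise $H^1$ of a smooth fiber would contain a nonzero rational class invariant under the monodromy over $\Gamma$. By the Lefschetz theorem it would be invariant under the monodromy over $B$, and the global invariant cycle theorem would give $H^1(Z,\QQ)\ne0$. So a multiple of $D|_T$ is linearly equivalent to a pullback from $\Gamma$. Thus $D$ is torsion on a very general fiber, and hence on the generic fiber. Let $r$ be its order there.

If $r>1$, the direct image of $\OO_T(D)$ on $\Gamma$ vanishes and its first higher direct image is torsion. Then $-K_B\Gamma=\chi(\OO_T)=\chi(\OO_T(D))\le0$, which forces $K_B\equiv0$.

In all cases $rD$ is linearly equivalent to a vertical divisor, each component of which dominates a curve in $B$. Zariski's lemma on $T$ and the absence of multiple fibers show that this divisor is the pullback of an integral Weil divisor.

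It remains to prove $u\equiv0$. Since $u|_{\tilde T}=0$ for every very ample system, $u$ has zero product with all classes from $B$, among them $\nu^*D$. So $u^2=ux=x^2-(\nu^*D)^2=c\,\eps_i$ for some $c\in\QQ$. By \eqref{iness}, $c=u\,x\,\phi_j(e)=0$. Now (B), with $L$ ample and $A=\tilde T$, gives $Lu=0$. Hence $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bases}]
\emph{Step 1: the pencil.} By Proposition \ref{exist} and symmetry we may assume that there is an $\eps_1$-fibration. Let $g:W\to B$ be as in Lemma \ref{good}. By Lemma \ref{desc}, $F$ comes from a class $F_B$ on $B$. For a curve $C\subset B$, formula \eqref{prod} gives $n(F_B\cdot C)=\eps_2\,g^*C\ge0$. So $F_B$ is nef and nonzero, with $F_B^2=0$ and $K_BF_B\le0$. As $\chi(\OO_{\tilde B})=1$, Riemann--Roch shows that a multiple of $F_B$ is effective. By (A), $F$ is semiample on $W$. Since $F^2=0$ and $h^1(\OO_Z)=0$, it defines a fibration $\pi$ over $\PP^1$ with fibers of class $kF$. Intersecting with $\phi_1(e)\phi_2(e)$ shows that $k$ is an integer.

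\emph{Step 2: the second fibration.} Let $A$ and $\tilde A$ be the generic fibers of $W$ and $Z$ over $\PP^1$. Geometrically, $A$ is a K3 or abelian surface and $\tilde A$ is a blowup of it. For a horizontal prime divisor $E\subset Z$, the product of $\phi_2(e)$ and $E$ on $\tilde A$ is $k\eps_2E$. This is nonnegative, and zero if $E$ is inessential. So $\phi_2(e)|_{\tilde A}$ is the pullback of a nonzero nef class of square zero on $A$. On a K3 or abelian surface such a class is proportional to the fiber of a unique genus one fibration. By uniqueness this fibration is defined over $\CC(\PP^1)$. Spreading it out, we obtain an $\eps_2$-fibration.

Apply Lemmas \ref{good} and \ref{desc} to both fibrations, and call the bases $B_1$ and $B_2$. Then $V_i\subset N^1(B_i)_\QQ$, and $\pi$ factors through $B_i$ because $F\in V_i$. Fix $i$, write $B=B_i$, and let $n\eps_i$ be the class of the general fiber. By \eqref{prod}, the classes on $B$ corresponding to $x,y\in\Lambda$ have product $(x\cdot y)/n$.

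\emph{Step 3: the case $K_B\equiv0$.} Noether's formula gives $\rho(\tilde B)=10$. Hence $B$ is smooth and $V_i=N^1(B)_\QQ$. We take $S_i=B$, and need only show $n=1$. Lift $\phi_i$ to $\op{Pic}Z$ and restrict to the generic fiber. By Lemma \ref{desc} the image is a finite subgroup of an elliptic curve, so it is generated by two elements. On the kernel, $x\cdot y\in n\ZZ$ by the same lemma. If a prime $p$ divided $n$, the nondegenerate ten-dimensional space $\Lambda/p\Lambda$ would contain a totally isotropic subspace of dimension eight. This is impossible.

\emph{Step 4: the case $K_B\not\equiv0$.} Run the minimal model program of $B$ over $\PP^1$, ending with $\sigma:B\to S$. Each step contracts one curve to a point over which all discrepancies are positive, that is, to a smooth point. In particular Weil divisors pull back to integral Weil divisors.

Let $L(B)$ be the group of Weil divisors of degree zero on the fibers of $B\to\PP^1$, modulo the radical of the intersection form, equipped with the form $-n(D\cdot D')$. Define $L(S)$ in the same way. These lattices are positive definite by the index theorem and integral by \eqref{prod}. The total transforms $c_1,\dots,c_r$ of the contracted curves give an orthogonal decomposition
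$$L(B)=L(S)\perp\ZZ c_1\perp\dots\perp\ZZ c_r.$$

By Lemma \ref{desc} the marking embeds $E_8$ in $L(B)$. Since $E_8$ is unimodular and even, every vector of norm one in $L(B)$ is orthogonal to it. So a root of $E_8$ is not a sum of two vectors of norm one, and therefore lies in a single summand. The root system being irreducible, all of $E_8$ lies in one summand, which must be $L(S)$.

Thus $\rho(S)\ge10$, and $S\to\PP^1$ is not a Mori fiber space. So $K_S$ is relatively nef. As $-12K_S$ is effective, the fibers have genus one. The minimal resolution of $S$ is then relatively minimal with $p_g=q=0$, and has Picard number $10$. Hence $S$ is smooth and $L(S)_\QQ=E_8\otimes\QQ$, which together with $F\in V_i$ gives (3). Finally, all products in $L(S)$ are now divisible by $n$, and $E_8\subset L(S)$ forces $n=1$.
\end{proof}

\subsection{The morphism onto the fiber product}

\begin{proof}[Proof of Theorem \ref{main}]
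We keep the notation of Proposition \ref{bases}. By \eqref{prod}, the class $\phi_i(e)$ has degree $k$ on the fibers of $B_i\to\PP^1$. A general fiber of $g_2$ maps to a fiber of $B_1\to\PP^1$ with some degree $d\ge0$, and
$$1=\eps_2\phi_1(e)=dk.$$
So $d=k=1$, and the induced morphism $h:Z\to X'=S_1\times_{\PP^1}S_2$ is birational.

The fiber class of $S_i$ pulls back to $F$, which is primitive by \eqref{mark}. The lattice of numerical divisor classes on $S_i$ is unimodular, because $p_g=0$. So some divisor has degree one on the fibers, and Riemann--Roch on the generic fiber gives a section. Since $\chi(\OO_{S_i})=1$, the surface $S_i$ is rational. Thus $X'$ is a fiber product in our sense. The trace map $h_*\omega_Z\to\omega_{X'}\simeq\OO_{X'}$ sends $\Omega$ to a nonzero section, so $\Omega$ generates $\omega_{X'}$.

We have to show that $h$ factors through $Y$. As $Y$ is normal and the fibers of $\mu$ are connected and projective, it suffices to check that $h$ contracts every $\mu$-contracted curve. Suppose that such a curve maps onto a curve $C_0$ in, say, $S_1$. Then the strict transform of $C_0$ in $B_1$ is orthogonal to $V_1$. By Proposition \ref{bases}(3), $C_0$ is numerically proportional to the fiber. So it is an irreducible fiber, over a point $t\in\PP^1$. Since $\phi_1(e)$ has degree one on the fibers of $B_1$, there is a $\sigma_1$-exceptional curve $C$ over $t$ with $V_1\cdot C\ne0$.

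Choose a curve $C'\subset B_2$ over $t$ with $V_2\cdot C'\ne0$. If the fiber of $S_2$ over $t$ is reducible, take for $C'$ the strict transform of a component of multiplicity one. This is allowed by Proposition \ref{bases}(3). The threefold $B_1\times_{\PP^1}B_2$ is irreducible and $Z$ maps onto it, so some prime divisor $E\subset Z$ maps onto $C\times C'$. Then $u\cdot v\cdot E\ne0$ for suitable $u\in V_1$ and $v\in V_2$. By \eqref{iness}, $E$ is essential.

On the other hand, $E$ is $h$-exceptional, and $X'$ is terminal at the generic point of $h(E)$. Indeed, if the fiber of $S_2$ is reducible, then $X'$ is smooth there by the choice of $C'$. Otherwise both fibers have type $I_0$, $I_1$ or $II$. A singular point of $X'$ over $t$ is then isolated, with equation $p(x,y)=q(z,w)$ where $p$ and $q$ define nodes or cusps. It is a $cA$ point, hence terminal. In both cases $E$ has positive discrepancy, so $\Omega$ vanishes along $E$. This contradiction proves the theorem.
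\end{proof}

\section{Deformations in the large}

In this section we apply Theorem \ref{main} to families. Their fibers are not assumed K\"ahler or Moishezon.

\begin{thm}\label{defo}
Let $\mathcal X\to T$ be a smooth proper morphism of complex spaces with $T$ connected. If one fiber is a Calabi--Yau manifold which is a resolution of a fiber product, then so is every fiber.
\end{thm}

Two points of $T$ can be joined by a chain of holomorphic discs, so we may assume that $T$ is a disc. Let $X=X_{t_0}$ be the given fiber. The following lemma is not new. It is an instance of results on limits of Moishezon manifolds, see \cite{Pop1}, \cite{Pop2}, \cite{RT}, and a mass computation like the one below appears in \cite{Li2}. We give the short proof available in our case.

\begin{lem}\label{moi}
Every fiber $X_t$ is Moishezon.
\end{lem}
\begin{proof}[Proof of Lemma \ref{moi}]
Let $L$ be the pullback to $X$ of a very ample bundle on the fiber product, and let $c\in H^2(X,\ZZ)=H^2(\mathcal X,\ZZ)$ be its class. Kawamata--Viehweg vanishing on a projective modification gives $H^1(X,mL)=0$ for $m\ge1$. The set $T^\circ$ where $h^1(\OO_{X_t})=h^2(\OO_{X_t})=0$ contains $t_0$ and has discrete complement. Since $T^\circ$ is Stein, $c$ is the class of a line bundle $\mathcal L$ over $T^\circ$. The sections of $mL$ extend to nearby fibers, so by semicontinuity
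$$h^0(X_t,m\mathcal L_t)\ge h^0(X,mL)\qquad(t\in T^\circ,\ m\ge1).$$
Hence the fibers over $T^\circ$ are Moishezon.

For the remaining fibers we shrink the disc and assume $T^\circ=T\setminus\{0\}$. Let $\theta$ be a real closed $2$-form on $\mathcal X$ representing $c$. The group $H^2(\mathcal X,\OO)$ is the space of sections of a coherent sheaf on $T$ supported at $0$. So $t^N\theta^{0,2}=\bar\partial\xi$ for some $N$ and some smooth $(0,1)$-form $\xi$ on $\mathcal X$. For $t\ne0$ the restriction of $\theta-2\op{Re}(t^{-N}d\xi)$ to $X_t$ is a closed $(1,1)$-form of class $c$.

Choose a smooth family of Hermitian forms $\gamma_t$, $t\in T$, with $\partial\bar\partial\gamma_t^2=0$ on $X_t$ (Gauduchon metrics, see \cite{Pop1}). For $t\ne0$ choose $D_t\in|\mathcal L_t|$. The $\partial\bar\partial$-lemma on $X_t$ gives
$$\int_{D_t}\gamma_t^2=\int_{X_t}\theta\wedge\gamma_t^2-2\op{Re}\bigl(t^{-N}v(t)\bigr),\qquad v(t)=\int_{X_t}d\xi\wedge\gamma_t^2.$$
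The function $v$ is smooth on $T$. By Taylor's formula, $t^{-N}v(t)$ is near $0$ the sum of a bounded function and a combination of the monomials $t^{a-N}\bar t^{\,b}$ with $a+b<N$. These have mean zero on circles around $0$. So the volume of $D_t$ is bounded along some sequence $t\to0$.

By Bishop's theorem a subsequence of these divisors converges in the Barlet space of relative cycles. Some local irreducible component at the limit contains infinitely many of them. We can therefore map a disc $T'$ to this component, with the center going to the limit cycle, so that $T'\to T$ is nonconstant. The corresponding cycles form a divisor on the manifold $\mathcal X\times_TT'$. On a general fiber its line bundle agrees with $\mathcal L_t$ up to torsion. By semicontinuity its restriction to $X_0$ is big, so $X_0$ is Moishezon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defo}]
Each fiber is diffeomorphic to $X$ and has zero integral first Chern class. By Lemma \ref{moi} it has a Hodge decomposition, so $b_1=0$ gives $H^1(\OO_{X_t})=0$. Its canonical bundle is then trivial. Thus $X_t$ is a Calabi--Yau manifold, and Corollary \ref{top} applies.
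\end{proof}

For smooth fiber products the cubic form even determines the deformation type.

\begin{cor}\label{smooth}
A projective Calabi--Yau manifold with the cubic form of a smooth fiber product is isomorphic to a smooth fiber product. All such manifolds are deformation equivalent.
\end{cor}
\begin{proof}
For any marking, the kernel of $\phi_1+\phi_2$ on $\Lambda\oplus\Lambda$ is $\ZZ(f,-f)$. Indeed, suppose $\phi_1(x)+\phi_2(y)=0$. Multiplying by $\eps_1$ and $\eps_2$ gives $x,y\in f^\perp$. Multiplying by $\phi_1(x')\phi_2(e)$ for $x'\in f^\perp$ gives $x\in\ZZ f$, and likewise $y\in\ZZ f$.

Our manifold $Y$ has $b_2=19$ by \cite{Sch}, and Corollary \ref{top} gives a birational morphism $\psi:Y\to X'=S_1\times_{\PP^1}S_2$. By the above, the classes pulled back from $S_1$ and $S_2$ span $H^2(Y,\QQ)$. As $Y$ is projective, $\psi$ is finite. The trace map identifies $\psi_*\omega_Y$ with $\omega_{X'}$, so $\psi_*\OO_Y=\OO_{X'}$ and $\psi$ is an isomorphism.

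A fiber product is smooth exactly when the two discriminants have no common zero. Pairs of minimal Weierstrass equations with this property form a Zariski open subset of a vector space. Locally on this connected set the surfaces admit a simultaneous resolution after a finite base change, which gives the last assertion.
\end{proof}

\subsection{The Calabi--Yau assumption}

One may ask whether Corollary \ref{top} holds for every projective threefold with the given cubic form. It does not.

\begin{ex}
Let $l\ge1$ be odd and $n=6l-5$. Let $R$ be a Halphen surface of index $n$ whose fiber over $0$ is $nE$ with $E$ smooth. Thus $R$ is a rational surface with a relatively minimal genus one fibration, $K_R=-E$, and $\OO_E(E)$ has order $n$. Also $(H^2(R,\ZZ),E)\simeq(\Lambda,f)$. Let $s$ be an equation of $E$, and $u$ an equation of another smooth fiber, placed over $\infty$. Then $s^5u$ is a section of $\OO_R(6lE)$, and
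$$w^2=z^3+s^5u$$
defines a Weierstrass threefold over $R$. Its singular locus is a curve of transversal $E_8$ points over $E$. Let $g:M_l\to R$ be its crepant resolution, with zero section $\Sigma$ and exceptional divisors $\Theta_1,\dots,\Theta_8$. Put $F=g^*E$. Then $K_{M_l}=(l-1)F$.

We have $h^1(\OO_{M_l})=0$ and $h^2(\OO_{M_l})=h^1(\OO_R(-lE))=h^0(\OO_{lE})-1=0$, because $l\le n$. So $H^2(M_l,\ZZ)=\op{Pic}M_l$. The generic fiber of $g$ is obtained by base change from the curve $w^2=z^3+t^5$ over $\CC(t)$, where $t=s^n/u$. This curve has trivial Mordell--Weil group, since it defines a rational elliptic surface with a fiber of type $II^*$. It is not isogenous to the Jacobian of $R$, as the reductions at $\infty$ show. Hence $\Sigma$ is the only rational section of $g$, and $\op{Pic}M_l$ is generated by $g^*\op{Pic}R$, $\Sigma$ and the $\Theta_a$.

Let $r_1,\dots,r_8$ be the corresponding simple roots of $E_8(-1)$. In rational cohomology,
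$$F^2=F\Theta_a=\Sigma\Theta_a=0,\qquad\Sigma^2=-lF\Sigma,\qquad\Theta_a\Theta_b=(r_a\cdot r_b)F\Sigma.$$
The last relation is checked against the generators, and the only point which is not immediate is $\Theta_a\Theta_b\Theta_c=0$. To see it, pass to the \'etale cover of a neighborhood of $E$ given by an $n$-th root of $u$. There $s$ becomes a function, and the $\Theta_a$ are pulled back from the resolution of the surface $w^2=z^3+s^5$.

It follows that
$$\phi_1=g^*,\qquad\phi_2(e)=\Sigma+\tfrac{l-1}{2}F,\qquad\phi_2(f)=F,\qquad\phi_2(r_a)=\Theta_a$$
satisfy \eqref{mark}, and that their images generate $H^2(M_l,\ZZ)$. So the cubic form of $M_l$ does not depend on $l$. The threefold $M_1$ is a smooth fiber product. For $l\ge3$ the threefold $M_l$ has Kodaira dimension one, so it is not even birational to a fiber product.
\end{ex}

\begin{rem}
The example concerns the cubic form only. We do not know whether a projective threefold homeomorphic to a Calabi--Yau resolution of a fiber product must itself be Calabi--Yau.
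\end{rem}

\end{document}
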